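\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Lemma}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bbn}{\mathbb N}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\bbc}{\mathbb C}
\newcommand{\mc}{\mathcal C}
\newcommand{\ua}{{\underline a}}
\newcommand{\ub}{{\underline b}}
\newcommand{\ud}{{\underline d}}
\newcommand{\ue}{{\underline e}}
\newcommand{\um}{{\underline m}}
\newcommand{\up}{{\underline p}}
\newcommand{\uq}{{\underline q}}
\newcommand{\dimv}{\operatorname{\underline{dim}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\EH}{\mathcal{EH}}
\newcommand{\AH}{\mathcal{AH}}
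\newcommand{\DQ}{\mathbf D(Q)}

\begin{document}

\title[Standard monomials and integral bases]
{Standard monomials and integral bases of cluster algebras of tame quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{DXX}, Ding, Xiao and Xu constructed $\bbz$-bases for the
cluster algebras of tame quivers. We give a short proof of their
theorem. It rests on one explicit formula, obtained by linear algebra,
for the Caldero--Chapoton character of an arbitrary module. The formula
shows that, for any acyclic quiver, any choice of one module for each
dimension vector yields a $\bbz$-basis.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The cluster algebras of Fomin and Zelevinsky \cite{FZ} that come from
acyclic quivers can be described through quiver representations, by
means of the cluster category \cite{BMRRT} and the Caldero--Chapoton map
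\cite{CC}. Let $Q$ be a finite acyclic quiver with vertices $1,\dots,n$.
A \emph{module} $M$ is a finite-dimensional complex representation of
$Q$, with a map $M_\alpha:M_i\to M_j$ for each arrow $\alpha:i\to j$.
We write $S_i$ and $P_i$ for the simple and the indecomposable
projective module at $i$, and put $s_i=\dimv S_i$. The Euler form is
\[
\langle\ua,\ub\rangle=\sum_i a_ib_i-\sum_{\alpha:i\to j}a_ib_j,
\]
and $\langle\dimv M,\dimv N\rangle=\dim\Hom(M,N)-\dim\Ext^1(M,N)$.

Up to isomorphism, an object of the cluster category $\mc(Q)$ has a
unique expression $L=M\oplus\bigoplus_iP_i[1]^{m_i}$ with $M$ a module
and $\um\in\bbn^n$. One sets $\dimv L=\dimv M-\um$. The
Caldero--Chapoton map is given by
\begin{equation}\label{eq:CC}
X_M=\sum_{\ue}\chi(\Gr_\ue(M))\prod_i
x_i^{-\langle\ue,s_i\rangle-\langle s_i,\dimv M-\ue\rangle},
\qquad X_L=x^{\um}X_M .
\end{equation}
Here $\Gr_\ue(M)$ is the variety of submodules of dimension vector
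$\ue$, $\chi$ is the Euler characteristic, and
$x^\um=\prod_ix_i^{m_i}$. This map takes direct sums to products
\cite[Proposition 3.6]{CC}, so one may equally define it on
indecomposable objects and extend multiplicatively.

An object $L$ is \emph{rigid} if $\Ext^1_{\mc(Q)}(L,L)=0$. Let $\AH(Q)$
be the subring of $\bbz[x_1^{\pm1},\dots,x_n^{\pm1}]$ generated by all
the $X_L$, and let $\EH(Q)$ be the subring generated by the $X_L$ with
$L$ indecomposable and rigid. By \cite{CK2}, $\EH(Q)$ is the
coefficient-free cluster algebra of $Q$.

Bases of $\EH(Q)$ were found by Caldero and Keller \cite{CK1} in Dynkin
type, by Sherman and Zelevinsky \cite{SZ} and Caldero and Zelevinsky
\cite{CZ} for the Kronecker quiver, and by Dupont \cite{Du} in type
$\widetilde A$. Ding, Xiao and Xu \cite{DXX} treated all \emph{tame}
quivers, that is, all acyclic quivers of type $\widetilde A$,
$\widetilde D$ or $\widetilde E$. For such a quiver, let $\DQ$ be the
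set of dimension vectors of the regular modules $T\oplus R$ in which $T$
is indecomposable, $R$ may be zero, and
\[
\Ext^1_{\mc(Q)}(T,T)\neq0,\qquad
\Ext^1_{\mc(Q)}(T,R)=\Ext^1_{\mc(Q)}(R,R)=0 .
\]
An \emph{assignment} $\phi$ selects, for each $\ud\in\DQ$, one such
module $\phi(\ud)$ of dimension vector $\ud$. Put
$X_\ud=X_{\phi(\ud)}$. Our aim is a simple proof of their main theorem.

\begin{Thm}[{\cite[Theorem 1.1]{DXX}}]\label{main}
For every tame quiver $Q$ and every assignment,
\[
\mathcal B(Q)=\{X_L\mid L\in\mc(Q)\text{ rigid}\}\cup
\{X_\ud\mid\ud\in\DQ\}
\]
is a $\bbz$-basis of $\EH(Q)$.
\end{Thm}

We deduce it from a statement in which neither tameness nor rigidity
plays a part. For $\ud\in\bbz^n$, put $d_i^+=\max(d_i,0)$ and
$\ud^-=\ud^+-\ud$.

\begin{Thm}\label{general}
Let $Q$ be any acyclic quiver. For each $\ud\in\bbz^n$, choose an
arbitrary module $M(\ud)$ of dimension vector $\ud^+$. Then the elements
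$x^{\ud^-}X_{M(\ud)}$, $\ud\in\bbz^n$, form a $\bbz$-basis of $\EH(Q)$.
Moreover, $\EH(Q)=\AH(Q)$.
\end{Thm}

The proof in \cite{DXX} uses the cluster multiplication theorem
\cite{XX,Xu} and the denominator theorem \cite{CK2} to compare
characters in different tubes when the orientation is alternating. It
then changes the orientation by reflection functors, and it relies on
\cite{Du} in type $\widetilde A_{p,q}$ with $p\ne q$. A quantum version,
also based on multiplication formulas, is given in \cite{DX}. For
generic modules $M(\ud)$, Theorem \ref{general} is Dupont's conjecture.
This was proved by Geiss, Leclerc and Schr\"oer \cite{GLS} through dual
semicanonical bases. Qin obtained generic bases through graded quiver
varieties \cite{Q1} and, for a large class of upper cluster algebras of
full rank, through tropical points \cite{Q2}.

Our proof uses none of these results. We show by one double count that
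$X_M$ equals $\prod_iX_{S_i}^{\dim M_i}$ plus terms of lower degree in
the $X_{S_i}$, with coefficients in $\bbz[x_1,\dots,x_n]$. Integrality,
spanning and linear independence then follow together, for all
orientations at once. The only outside inputs are basic properties of
the Euler characteristic, the description of $\Ext^1$ in $\mc(Q)$, and
classical facts on representations of quivers. They are stated where
they are needed.

Several ingredients have earlier sources. The standard monomials and the
proof of their independence are due to Berenstein, Fomin and Zelevinsky
\cite{BFZ}. A triangular relation between them and $\mathcal B(Q)$
appears in \cite[Section 5]{DXX} for alternating tame quivers, as a
consequence of the basis theorem. Our double count is an elementary form
of the Fourier transform that Nakajima \cite{Na} and Kimura and Qin
\cite{KQ} apply to perverse sheaves in order to relate quiver
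Grassmannians to graded quiver varieties. Caldero and Keller \cite{CK1}
likewise detect the vanishing of a linear map by an Euler characteristic.
To our knowledge, the explicit formula of Theorem \ref{expansion}, and
Theorem \ref{general} for arbitrary modules, have not appeared before.

Section 2 contains the expansion formula, and Section 3 derives Theorem
\ref{general} from it. In Section 4 we identify $\DQ$ and prove Theorem
\ref{main}. Section 5 works out the formula for two small quivers.

\section{An expansion formula for generalized cluster variables}

\subsection{}
For each vertex $i$, put
\[
u_i=\prod_{\alpha:i\to j}x_j,\qquad v_i=\prod_{\alpha:j\to i}x_j,\qquad
z_i=\frac{u_i+v_i}{x_i}.
\]
We use multi-index notation, such as $u^\ue=\prod_iu_i^{e_i}$ and
$\binom{\ud}{\ue}=\prod_i\binom{d_i}{e_i}$. A binomial coefficient is
zero outside its usual range. For a module $M$ of dimension vector
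$\ud$, formula \eqref{eq:CC} reads
\begin{equation}\label{eq:uv}
X_M=x^{-\ud}\sum_\ue\chi(\Gr_\ue(M))\,u^\ue v^{\ud-\ue}.
\end{equation}
In particular, $X_{S_i}=z_i$.

Recall that the Euler characteristic of complex varieties is additive
over finite partitions into locally closed subsets. If every fibre of a
morphism $\Sigma\to Y$ has Euler characteristic $c$, then
$\chi(\Sigma)=c\,\chi(Y)$. An affine space has Euler characteristic $1$,
and the Grassmannian of $e$-planes in $\bbc^d$ has Euler characteristic
$\binom de$.

\subsection{}
Fix a module $M$ of dimension vector $\ud$. Consider the space of maps
running against the arrows, with its natural linear form:
\[
W=\bigoplus_{\alpha:i\to j}\Hom_\bbc(M_j,M_i),\qquad
\ell(y)=\sum_\alpha\tr(y_\alpha M_\alpha).
\]
Each $y\in W$ determines graded subspaces $A(y)$ and $B(y)$ of
$M=\bigoplus_iM_i$, namely
\[
A(y)_i=\sum_{\alpha:i\to j}\operatorname{Im}y_\alpha,\qquad
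B(y)_j=\bigcap_{\alpha:i\to j}\operatorname{Ker}y_\alpha .
\]
An empty sum is $0$ and an empty intersection is $M_j$. For
$\ua,\ub\in\bbn^n$, let
\[
Y_{\ua,\ub}=\{y\in W\mid \ell(y)=1,\ A(y)\subseteq B(y),\
\dimv A(y)=\ua,\ \dimv B(y)=\ud-\ub\}.
\]
This set is locally closed: the inclusion says that certain composites
of the $y_\alpha$ vanish, and the last two conditions prescribe ranks.
It is empty unless $\ua+\ub\le\ud$ componentwise.

\begin{Lemma}\label{count}
For every $\ue\in\bbn^n$,
\[
\chi(\Gr_\ue(M))=\binom{\ud}{\ue}-\sum_{\ua+\ub\le\ud}
\chi(Y_{\ua,\ub})\binom{\ud-\ua-\ub}{\ue-\ua}.
\]
\end{Lemma}

\begin{proof}
Let $G=\prod_i\Gr_{e_i}(M_i)$ be the variety of all graded subspaces of
$M$ of dimension vector $\ue$. We compute in two ways the Euler
characteristic of
\[
\Sigma=\{(U,y)\in G\times W\mid \ell(y)=1,\ A(y)\subseteq U\subseteq B(y)\}.
\]

First fix $U$. The $y$ with $A(y)\subseteq U\subseteq B(y)$ form the
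linear subspace
\[
W_U=\bigoplus_{\alpha:i\to j}\Hom_\bbc(M_j/U_j,U_i)
\]
of $W$. For $y\in W_U$, the number $\tr(y_\alpha M_\alpha)$ is the trace
pairing of $y_\alpha:M_j/U_j\to U_i$ with the map $U_i\to M_j/U_j$
induced by $M_\alpha$. This pairing is nondegenerate. Hence $\ell$
vanishes on $W_U$ exactly when all the induced maps are zero, that is,
when $U$ is a submodule. So the fibre of $\Sigma$ over $U$ is empty if
$U$ is a submodule, and is an affine hyperplane in $W_U$ otherwise.
Therefore
\[
\chi(\Sigma)=\binom{\ud}{\ue}-\chi(\Gr_\ue(M)).
\]

Now fix $y$. The fibre over $y$ is empty unless $y$ lies in one of the
disjoint sets $Y_{\ua,\ub}$. In that case it is the variety of graded
subspaces of dimension vector $\ue-\ua$ in $B(y)/A(y)$, a space of
dimension vector $\ud-\ua-\ub$. Therefore
\[
\chi(\Sigma)=\sum_{\ua+\ub\le\ud}\chi(Y_{\ua,\ub})
\binom{\ud-\ua-\ub}{\ue-\ua}.\qedhere
\]
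\end{proof}

\begin{Thm}\label{expansion}
For every module $M$ of dimension vector $\ud$,
\begin{equation}\label{eq:expansion}
X_M=z^\ud-\sum_{\ua+\ub\le\ud}\chi(Y_{\ua,\ub})\,
\frac{u^\ua}{x^\ub}\,\frac{v^\ub}{x^\ua}\;z^{\ud-\ua-\ub}.
\end{equation}
Whenever $Y_{\ua,\ub}$ is nonempty, $\ua\ne0$ and both fractions are
monomials in $\bbz[x_1,\dots,x_n]$.
\end{Thm}

\begin{proof}
Substitute Lemma \ref{count} into \eqref{eq:uv}. The binomial theorem
and the equalities $u_i+v_i=x_iz_i$ give
\[
x^{-\ud}\sum_\ue\binom{\ud-\ua-\ub}{\ue-\ua}u^\ue v^{\ud-\ue}
=x^{-\ud}u^\ua v^\ub(u+v)^{\ud-\ua-\ub}
=\frac{u^\ua v^\ub}{x^{\ua+\ub}}\,z^{\ud-\ua-\ub}.
\]
The case $\ua=\ub=0$ of this identity accounts for the term $z^\ud$, and
\eqref{eq:expansion} follows.

Let $y\in Y_{\ua,\ub}$. Since $\ell(y)=1$, we have $y\neq0$ and so
$\ua\ne0$. For an arrow $\alpha:i\to j$, the map $y_\alpha$ takes values
in $A(y)_i$ and kills $B(y)_j$. Thus $\rk y_\alpha\le\min(a_i,b_j)$. By
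the definitions of $B(y)_j$ and $A(y)_i$,
\[
b_j\le\sum_{\alpha:i\to j}\rk y_\alpha\le\sum_{\alpha:i\to j}a_i
\quad(j\text{ fixed}),\qquad
a_i\le\sum_{\alpha:i\to j}\rk y_\alpha\le\sum_{\alpha:i\to j}b_j
\quad(i\text{ fixed}).
\]
The upper bounds are the exponent of $x_j$ in $u^\ua$ and the exponent
of $x_i$ in $v^\ub$. Hence $x^\ub$ divides $u^\ua$ and $x^\ua$ divides
$v^\ub$.
\end{proof}

\section{$\bbz$-bases for the cluster algebra of an acyclic quiver}
Write $|\uq|=\sum_iq_i$. For $k\ge-1$, let $F_k$ be the $\bbz$-span of
the products $x^\up z^\uq$ with $\up,\uq\in\bbn^n$ and $|\uq|\le k$.
Then $F_{-1}=0$, and the union of the $F_k$ is the ring
\[
\mathcal L=\bbz[x_1,\dots,x_n,z_1,\dots,z_n].
\]
The \emph{standard monomials} are the elements
$Z_\ud=x^{\ud^-}z^{\ud^+}$ with $\ud\in\bbz^n$. The next lemma is
essentially \cite[Theorem 1.16]{BFZ}; we include its proof.

\begin{Lemma}\label{standard}
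The $Z_\ud$ with $|\ud^+|\le k$ form a $\bbz$-basis of $F_k$.
\end{Lemma}

\begin{proof}
If $p_i$ and $q_i$ are both positive for some $i$, the relation
$x_iz_i=u_i+v_i$ shows that $x^\up z^\uq\in F_{|\uq|-1}$. Otherwise
$x^\up z^\uq=Z_{\uq-\up}$. Spanning follows by induction on $k$.

For independence, number the vertices so that $i<j$ for every arrow
$i\to j$. Order the Laurent monomials lexicographically by their
exponent vectors; this order is compatible with multiplication. Let
$w_i$ be the smallest monomial of $u_i+v_i$. If $v_i=1$, then $w_i=1$.
Otherwise $v_i$ contains a variable of index less than $i$, while $u_i$
contains none, so $w_i=u_i$. In both cases $w_i$ involves only
$x_{i+1},\dots,x_n$. The smallest monomial of $Z_\ud$ is
$x^{-\ud}w^{\ud^+}$, and its exponent of $x_i$ is $-d_i$ plus a function
of $d_1,\dots,d_{i-1}$. This monomial therefore determines $\ud$.
Nonzero Laurent polynomials with distinct smallest monomials are
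linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By Theorem \ref{expansion}, for every $\ud\in\bbz^n$ and every module
$M$ of dimension vector $\ud^+$ we have
\begin{equation}\label{eq:triangular}
x^{\ud^-}X_M\in Z_\ud+F_{|\ud^+|-1}.
\end{equation}
In particular $\AH(Q)\subseteq\mathcal L$. The generators
$x_i=X_{P_i[1]}$ and $z_i=X_{S_i}$ of $\mathcal L$ come from
indecomposable rigid objects, so $\mathcal L\subseteq\EH(Q)$. Hence
$\mathcal L=\EH(Q)=\AH(Q)$.

By Lemma \ref{standard} and \eqref{eq:triangular}, the classes of the
elements $x^{\ud^-}X_{M(\ud)}$ with $|\ud^+|=k$ form a $\bbz$-basis of
$F_k/F_{k-1}$. By induction, those with $|\ud^+|\le k$ form a
$\bbz$-basis of $F_k$. Taking the union over $k$ proves the theorem.
\end{proof}

Dupont's generic variable for $\ud$ is $x^{\ud^-}X_M$, where $M$ is a
sufficiently general module of dimension vector $\ud^+$ \cite{Du}. So
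Theorem \ref{general} and \eqref{eq:triangular} also give the following;
compare \cite{GLS} and \cite[Section 8]{DXX}.

\begin{Cor}
For any acyclic quiver, the generic variables form a $\bbz$-basis of
$\EH(Q)$. The transition matrix between any two of the bases in Theorem
\ref{general} is unitriangular with respect to $|\ud^+|$.
\end{Cor}

\section{A $\bbz$-basis for the cluster algebra of a tame quiver}
It remains to see that $\mathcal B(Q)$ has exactly one member for each
$\ud\in\bbz^n$. This is a matter of classical representation theory, in
the spirit of Kac's canonical decomposition \cite{Kac}, and we give a
direct argument.

\subsection{}
Let $Q$ be tame, with minimal positive imaginary root $\delta$. All
coordinates of $\delta$ are positive. The \emph{defect} of a module $M$
is $\partial(M)=\langle\delta,\dimv M\rangle=-\langle\dimv M,\delta\rangle$.
We use the following facts; see \cite{DR} or \cite[\S\S3, 7--9]{CB} for
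(F1)--(F3), and \cite[Section 1]{BMRRT} for (F4).

\begin{enumerate}
\item[(F1)] An indecomposable module is preprojective, regular or
preinjective according as its defect is negative, zero or positive.
Indecomposable preprojective and preinjective modules have no
self-extensions. If $P$ is preprojective, $N$ regular and $I$
preinjective, then $\Hom(N,P)=\Hom(I,N)=0$.

\item[(F2)] The regular modules form an abelian subcategory closed under
extensions. Its indecomposables lie in tubes, there are no extensions
between different tubes, and there is a tube of rank $1$. An
indecomposable in a tube of rank $r$ has a self-extension if and only if
its regular length is at least $r$. It then has a regular submodule of
regular length $r$, whose dimension vector is $\delta$. A tube of rank
$1$ contains an indecomposable of dimension vector $m\delta$ for every
$m\geq1$.

\item[(F3)] A module without self-extensions has a dense open orbit in
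its representation space, so it is determined up to isomorphism by its
dimension vector.

\item[(F4)] For modules $M$ and $N$, the space $\Ext^1_{\mc(Q)}(M,N)$
vanishes if and only if $\Ext^1(M,N)=\Ext^1(N,M)=0$. The object
$M\oplus\bigoplus_iP_i[1]^{m_i}$ is rigid if and only if
$\Ext^1(M,M)=0$ and $M_i=0$ whenever $m_i>0$.
\end{enumerate}

Let $\Gamma$ be the set of dimension vectors of regular modules,
including $0$. It is closed under addition. By (F1) and (F2),
\begin{equation}\label{eq:nonrigid}
\text{every non-rigid indecomposable module $T$ is regular, and }
\dimv T\in\delta+\Gamma .
\end{equation}
In particular $\DQ\subseteq\delta+\Gamma$.

\begin{Lemma}\label{ext}
Let $M$ be a module with $\dimv M\in\delta+\Gamma$. Then
$\Ext^1(M,P)\ne0$ for every indecomposable preprojective $P$, and
$\Ext^1(I,M)\neq0$ for every indecomposable preinjective $I$.
\end{Lemma}

\begin{proof}
Write $\dimv M=\delta+\dimv N$ with $N$ regular. By (F1),
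\begin{align*}
\langle\dimv M,\dimv P\rangle&=\partial(P)-\dim\Ext^1(N,P)<0,\\
\langle\dimv I,\dimv M\rangle&=-\partial(I)-\dim\Ext^1(I,N)<0.\qedhere
\end{align*}
\end{proof}

The next lemma is standard; compare \cite[\S2]{CB}.

\begin{Lemma}\label{minimal}
Suppose that $M$ minimizes $\dim\End(M)$ among all modules, or among all
regular modules, of a given dimension vector. Then $\Ext^1(M',M'')=0$
whenever $M=M'\oplus M''$. In particular, $M$ is rigid or has a
non-rigid indecomposable summand.
\end{Lemma}

\begin{proof}
Suppose that $0\to M''\to N\to M'\to0$ does not split. The module $N$ is
regular if $M$ is. Write $[-,-]=\dim\Hom(-,-)$. Left exactness gives
$[N,M']\le[M,M']$ and $[N,M'']\le[M,M'']$. The second inequality is
strict, because the identity of $M''$ does not extend to $N$. Hence
$[N,N]\le[N,M']+[N,M'']<[M,M]$, contrary to minimality.
\end{proof}

\begin{Prop}\label{dichotomy}
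A vector $\ud\in\bbn^n$ lies in $\DQ$ if and only if no rigid module has
dimension vector $\ud$.
\end{Prop}

\begin{proof}
Suppose that $\ud\in\DQ$ and that $L$ is a rigid module of dimension
vector $\ud$. Following Bongartz \cite{Bo}, use a basis of
$\Ext^1(L,P_1)$ to form the universal extension
\[
0\longrightarrow P_1\longrightarrow N\longrightarrow L^k\longrightarrow0 .
\]
The connecting map $\Hom(L,L^k)\to\Ext^1(L,P_1)$ is onto and $L$ is
rigid, so $\Ext^1(L,N)=0$. Since $\ud\in\delta+\Gamma$, we have
$\partial(L)=0$, and so $\partial(N)=\partial(P_1)<0$. Thus $N$ has an
indecomposable preprojective summand $P$, and $\Ext^1(L,P)=0$. This
contradicts Lemma \ref{ext}.

Conversely, suppose that no rigid module has dimension vector $\ud$.
Lemma \ref{minimal} gives a module $T\oplus M'$ of dimension vector
$\ud$, with $T$ indecomposable and non-rigid and with
$\Ext^1(T,M')=\Ext^1(M',T)=0$. By \eqref{eq:nonrigid}, Lemma \ref{ext}
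applies to $T$. It shows that $M'$ has no preprojective or preinjective
summand. So $M'$ is regular and $\ud\in\delta+\Gamma$.

Let $m\ge1$ be maximal with $\ud-m\delta\in\Gamma$. Among the regular
modules of dimension vector $\ud-m\delta$, choose $R$ with
$\dim\End(R)$ minimal. By \eqref{eq:nonrigid}, a non-rigid
indecomposable summand of $R$ would give $\ud-(m+1)\delta\in\Gamma$.
Hence $R$ is rigid, by Lemma \ref{minimal}. Take an indecomposable $T'$
of dimension vector $m\delta$ in a tube of rank $1$. No indecomposable
in this tube is rigid. Thus $T'$ is not rigid, and no summand of $R$
lies in its tube. By (F2) and (F4), $\Ext^1_{\mc(Q)}(T',R)=0$, and the
module $T'\oplus R$ shows that $\ud\in\DQ$.
\end{proof}

\subsection{}
We can now conclude.

\begin{proof}[Proof of Theorem \ref{main}]
By (F4), the rigid objects of dimension vector $\ud\in\bbz^n$ are
exactly the objects $M\oplus\bigoplus_iP_i[1]^{d_i^-}$ with $M$ a rigid
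module of dimension vector $\ud^+$. By (F3) there is at most one, up to
isomorphism. By Proposition \ref{dichotomy} there is one if and only if
$\ud^+\notin\DQ$. All coordinates of a vector in $\DQ$ are positive, so
this condition is equivalent to $\ud\notin\DQ$.

Let $M(\ud)=\phi(\ud)$ for $\ud\in\DQ$, and let $M(\ud)$ be the rigid
module of dimension vector $\ud^+$ for $\ud\in\bbz^n\setminus\DQ$. Then
\[
\mathcal B(Q)=\{x^{\ud^-}X_{M(\ud)}\mid\ud\in\bbz^n\},
\]
and this is a $\bbz$-basis of $\EH(Q)$ by Theorem \ref{general}.
\end{proof}

The proof uses nothing about the module $\phi(\ud)$ except its dimension
vector. Theorem \ref{main} therefore remains true when $\phi(\ud)$ is
any module of dimension vector $\ud$.

\section{Examples}

\subsection{The Kronecker quiver}
Let $Q$ be $1\rightrightarrows2$, so that $z_1=(1+x_2^2)/x_1$ and
$z_2=(1+x_1^2)/x_2$. Let $E$ be an indecomposable module of dimension
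vector $\delta=(1,1)$. Then $\ell$ is a nonzero linear form on
$W=\bbc^2$. The only nonempty $Y_{\ua,\ub}$ is the line $\ell=1$, with
$\ua=s_1$ and $\ub=s_2$. Theorem \ref{expansion} gives
\[
X_E=z_1z_2-x_1x_2=\frac{1+x_1^2+x_2^2}{x_1x_2}.
\]

\subsection{A quiver of type $\widetilde A_{2,1}$}
Let $Q$ have arrows $\alpha:1\to2$, $\beta:2\to3$ and $\gamma:1\to3$.
Its underlying graph has no alternating orientation. Here
\[
z_1=\frac{1+x_2x_3}{x_1},\qquad z_2=\frac{x_1+x_3}{x_2},\qquad
z_3=\frac{1+x_1x_2}{x_3}.
\]
For a module of dimension vector $\delta=(1,1,1)$, the condition
$A(y)\subseteq B(y)$ means $y_\alpha y_\beta=0$. The pair $(\ua,\ub)$
records the set of arrows on which $y$ is nonzero. This set is one of
$\{\alpha\}$, $\{\beta\}$, $\{\gamma\}$, $\{\alpha,\gamma\}$,
$\{\beta,\gamma\}$.

Let $E$ be a module whose three maps are nonzero, so that $E$ lies in a
tube of rank $1$. The five strata have Euler characteristics
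$1,1,1,-1,-1$, and
\begin{align*}
X_E&=z_1z_2z_3-x_3z_3-x_1z_1-x_2^2z_2+x_1x_2+x_2x_3\\
&=z_1z_2z_3-x_1x_2-x_2x_3-2.
\end{align*}
Replacing $E_\alpha$ by $0$ gives an indecomposable $E'$ in the tube of
rank $2$. The first stratum becomes empty and the fourth becomes
$\bbc^*$, so
\[
X_{E'}=X_E+x_3z_3-x_1x_2=X_E+1 .
\]
This is an instance of the difference property of \cite{Du,DXX}. Either
character can serve as the basis element $X_\delta$.

\end{document}
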